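\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness of nonlocal Delaunay hypersurfaces]{Uniqueness of Delaunay hypersurfaces with constant nonlocal mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypersurfaces of revolution in $\R^N$, $N\ge2$, whose nonlocal mean curvature of order $\al$ equals that of the unit cylinder. For $\al$ above a threshold that depends only on $N$, we prove that there is exactly one unduloid of each necksize $m\in(0,1)$. The unduloids form a single smooth curve, which continues the local branch of Cabr\'e, Fall, and Weth until the necks close. For every $\al\in(0,1)$ we also show that the local branch contains, up to translation, all solutions uniformly close to the cylinder, with no assumption of periodicity or evenness.
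\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge 2$ and $\al\in(0,1)$. The nonlocal mean curvature (NMC) of an open set $E\subset\R^N$ at a regular boundary point $x$ is
\[
H_E(x)=PV\int_{\R^N}\frac{1_{E^c}(y)-1_E(y)}{|x-y|^{N+\al}}\,dy .
\]
It is the first variation of the fractional perimeter \cite{CRS}. We consider sets of revolution
\[
E_u=\{(s,\zeta)\in\R\times\R^{N-1}:|\zeta|<u(s)\},\qquad u\in\cO:=\{u\in C^{1,\beta}(\R):\inf u>0\},
\]
where $\beta:=(1+\al)/2$ and functions in $C^{1,\beta}(\R)$ have finite global norm. The NMC of $E_u$ is a function of $s$, denoted by $H(u)$. If it is constant, then $u\in C^\infty$ by \cite{BFV}; see the discussion after Theorem~1.1 in \cite{CFW}.

In the classical theory of Delaunay \cite{D}, there is exactly one unduloid with the mean curvature of the unit cylinder for each necksize $m\in(0,1)$. These unduloids form a smooth curve from the cylinder to a chain of tangent spheres. For the NMC, Cabr\'e, Fall, and Weth \cite{CFW}, following the planar result of \cite{CFSW}, found a short smooth branch of periodic solutions bifurcating from the cylinder. They left open whether it continues globally and what its limit is; see also \cite{CFW2,F}.

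The purpose of this paper is to prove existence \emph{and uniqueness} for the whole family when $\al$ is close to $1$. We call a nonconstant $u\in\cO$ an \emph{unduloid} if $H(u)$ is constant and, for some $L>0$, the function $u$ is even, $2L$-periodic, and nondecreasing in $[0,L]$. Its \emph{necksize} is $m=u(0)$, and we put $M=u(L)$. We call it \emph{normalized} if $H(u)=H(1)$. Comparison with the cylinders of radii $m$ and $M$ gives $M^{-\al}H(1)<H(u)<m^{-\al}H(1)$. So every unduloid can be normalized by a dilation, and then $m<1<M$.

\begin{theorem}\label{thm1}
For every $N\ge2$ there is $\al_0=\al_0(N)<1$ such that the following holds for $\al\in(\al_0,1)$.
\begin{itemize}
\item[(i)] For every $m\in(0,1)$ there is exactly one normalized unduloid $u_m$ of necksize $m$.
\item[(ii)] If $2L_m$ is its minimal period, then $m\mapsto (L_m,u_m(L_m\,\cdot))\in\R\times C^{1,\beta}(\R)$ extends to a $C^\infty$ map on $(0,1]$ with $u_1\equiv1$. Near $m=1$ it parametrizes the branch of \cite{CFW}.
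\item[(iii)] Let $N\ge3$. As $m\to0$ we have $L_m\to L_0\in(0,\infty)$ and $u_m\to u_0$ in $L^1_{loc}(\R)$, without passing to subsequences. With $c,C>0$ depending only on $N$,
\[
c\,s\le u_0(s)\le C(1-\al)^{-1/2}s\qquad\text{for }0<s<L_0 .
\]
\item[(iv)] Let $N\ge3$ and fix $m\in(0,1)$. As $\al\to1$, $u_m$ converges in $C^2_{loc}(\R)$ to the classical unduloid with necksize $m$ and the mean curvature of the unit cylinder.
\end{itemize}
\end{theorem}

The essential point is that $\al_0$ does not depend on $m$, although the limits $\al\to1$ and $m\to0$ interact in a singular way. By (iii), the curve ends in a chain of beads with linear growth at their tips, whereas the profile of a sphere grows like $\sqrt s$. We obtain $\al_0$ by compactness. We expect (i) and (ii) to hold for all $\al\in(0,1)$, but we do not prove this.

Our second result does hold for all $\al$. The bifurcation argument of \cite{CFW} gives uniqueness only among even periodic solutions whose period is close to the critical one and which are $C^{1,\beta}$-close to the cylinder. We show that uniform closeness suffices.

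\begin{theorem}\label{thm2}
For every $N\ge2$ and $\al\in(0,1)$ there is $\delta>0$ with the following property. If $u\in\cO$, $H(u)=H(1)$, and $\sup_\R|u-1|\le\delta$, then either $u\equiv1$ or $u$ is a translate of an unduloid on the branch of \cite{CFW}.
\end{theorem}

Let us mention the closest earlier work. Periodic minimizers of fractional perimeters were constructed in \cite{DDDV,CCM}, and chains of distant near-spheres with constant NMC in \cite{CFW2}. In the plane, Bruera \cite{B} classified the even solutions of a fixed period near straight bands and studied their stability, and Alcover and Bruera \cite{AB} found local branches for anisotropic kernels. We know of no previous uniqueness result for unduloids far from the cylinder. For Delaunay solutions of the fractional Yamabe equation, which is semilinear, classification results are due to Andrade, DelaTorre, do \'O, Ratzkin, and Wei for orders close to the local one, and to Jin, Liao, and Xiong; see \cite{JLX} and its references. Cannon and Scheel \cite{CS} proved an analogue of Theorem~\ref{thm2} for semilinear equations with exponentially localized kernels. Our kernel decays algebraically, and for $N=2$ it has no second moment.

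The proof of Theorem~\ref{thm1} shows that the necksize is a covering map and counts its sheets near the cylinder, a scheme also used in \cite{JLX}. The main step is to show that a Jacobi field tangent to the family is zero if it vanishes at the neck. We argue by blow-up, at a scale that may lie anywhere between the size of the neck and the period. At intermediate scales the two sheets leaving a neck may collapse onto each other. Their interaction then survives as a potential, as it does for the fractional catenoid of D\'avila, del Pino, and Wei \cite{DDW}. This potential is monotone, so the classical energy argument for radial equations applies (see \cite{FLS} for its role in fractional uniqueness problems). The compactness needed for the blow-up comes from two stability inequalities. The idea of deriving curvature and sheet separation bounds from stability, uniformly as $\al\to1$, is taken from \cite{CCS,CDSV}.

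Section~\ref{s2} sets up the linearized operator and states the two main estimates. Section~\ref{s3} deduces Theorem~\ref{thm1} from them. The estimates are proved in Sections~\ref{s4} and~\ref{s5}, and Theorem~\ref{thm2} in Section~\ref{s6}.

\section{The linearized NMC operator on cylindrical graphs}\label{s2}

We write $n=N-2$ and $\e=1-\al$. A bar denotes evaluation at the second variable, so that $\bar f=f(\bar s)$. Constants in this section depend on $N$ and $\al$, but can be taken independent of $\al$ when $\al\ge3/4$.

\subsection{The first variation}
For points $z=(s,r)$ and $\bar z=(\bar s,\bar r)$ of the upper half-plane, put $d=|z-\bar z|$ and define the symmetric kernels
\[
k=\e\int_{S^n}\frac{(r\bar r)^n\,d\sigma}{(d^2+r\bar r|\sigma-e_1|^2)^{\frac{N+\al}2}},\qquad
b=\e\int_{S^n}\frac{(r\bar r)^n(1-\sigma_1)\,d\sigma}{(d^2+r\bar r|\sigma-e_1|^2)^{\frac{N+\al}2}} .
\]
Use polar coordinates about $e_1$, the inequality $d^2+r\bar r\ge c(d+r+\bar r)^2$, and, for $k-b$, pair $\sigma$ with $-\sigma$. This gives
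\begin{gather}
0<b<k\le C\e r^nd^{-2-\al},\qquad b\le C\e r^nd^{-\al}(d+r)^{-2},\label{kup}\\
k-b\ge c_Q\e r^nd^{-2-\al}\quad\text{and, if $n\ge1$,}\quad b\ge c_Q\e r^{n-2}d^{-\al}\qquad\text{for }d\le Q\min(r,\bar r),\label{klow}\\
k=(A+o(1))\,\e r^nd^{-2-\al}\qquad\text{as }\al\to1,\ d/r\to0,\label{kas}
\end{gather}
where $A=\int_{\R^n}(1+|y|^2)^{-(n+3)/2}dy$. For $n=0$ we have $A=1$ and, for all $z,\bar z$,
\begin{equation}\label{k0}
k=\e d^{-2-\al}+b/2,\qquad b\asymp\e(d+r)^{-2-\al}.
\end{equation}
From now on, $z$ and $\bar z$ lie on the graph of $u$.

\begin{lemma}\label{lemvar}
Let $u_\tau\in\cO$ be uniformly bounded above and away from zero, of class $C^1$ in $\tau$ with values in $C^{1,\beta}_{loc}(\R)$, and satisfy $|\partial_\tau u_\tau(s)|\le C(1+|s|)$. With $u=u_\tau$ and $f=\partial_\tau u_\tau$,
\[
\frac\e2\,u^n\,\partial_\tau H(u_\tau)=\cL_uf:=PV\int_\R k\,(f-\bar f)\,d\bar s-Vf,\qquad V:=\int_\R b\,d\bar s .
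\]
In particular, if $H(u)$ is constant, then $\cL_uu'=0$ and $\cL_u(u-su')=-\frac{\e\al}{2}u^nH(u)$.
\end{lemma}

\begin{proof}
Subtracting the tangent half-space shows that the principal value defining $H(u)(s)$ can be computed by removing the slabs $|\bar s-s|<\eta$. Seen from the point $(s,u_\tau(s)e_1)$, the section of $E_{u_\tau}$ at $\bar s$ is a ball whose boundary has normal velocity $\bar f-f\sigma_1$. This gives the formula for the truncated integrals. Their derivatives converge locally uniformly in $\tau$ as $\eta\to0$, because $\beta>\al$ and the values of $k$ at $\bar s=s\pm y$ have ratio $1+O(|y|^\beta)$. The last two identities come from translations and dilations.
\end{proof}

\subsection{Periodic solutions}
For an interval $I$ let $[f]_I^2=\e\iint_{I\times I}(f-\bar f)^2|s-\bar s|^{-2-\al}$. We use Morrey's inequality in the form
\begin{equation}\label{morrey}
(\osc_If)^2\le C|I|^\al[f]_I^2 .
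\end{equation}
To see that $C$ is uniform, take $I=(0,1)$ and let $\sum f_j\cos(\pi js)$ be the even periodic extension of $f$. Then $\sum j^{1+\al}f_j^2\asymp\e\int_I\int_\R(f-\bar f)^2|s-\bar s|^{-2-\al}\le C[f]_I^2$, and Cauchy--Schwarz applies.

If $u,f,\vp$ are $2L$-periodic, put $\cE(f,\vp)=\frac12\int_{-L}^L\int_\R k(f-\bar f)(\vp-\bar\vp)\,d\bar s\,ds$ and $\cE(f)=\cE(f,f)$. If moreover $u$ is even and $f$ is odd, then
\begin{equation}\label{odd}
PV\int_\R k(f-\bar f)\,d\bar s=PV\int_0^Lk^o(f-\bar f)\,d\bar s+\omega f\qquad\text{in }(0,L),
\end{equation}
where $\omega\ge0$ and $k^o(s,\bar s)=\sum_{j\in\Z}\{k(s,2jL+\bar s)-k(s,2jL-\bar s)\}$. The kernel $k^o$ is symmetric and \emph{positive}. Indeed, writing $|x|^{-N-\al}$ as a mixture of Gaussians, as in \cite{CCM}, exhibits $k^o$ as a mixture of Dirichlet heat kernels of $(0,L)$.

\begin{lemma}\label{lemreg}
Let $u$ be $2L$-periodic with $H(u)$ constant. Assume that $u$ and $L$ lie in $[1/Q,Q]$ and that $|u'|\le Q$. Then, with constants that also depend on $Q$:
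\begin{itemize}
\item[(i)] $\cE(u')^{1/2}+\|u'\|_{C^{0,\al/2}}\le C\|u'\|_{L^\infty}$.
\item[(ii)] $\|u\|_{C^{1,\beta'}}\le C$ for some $\beta'=\beta'(\al)>\beta$. If $\al\ge3/4$, then $\|u\|_{C^{2,1/8}}\le C$.
\item[(iii)] If $u$ is even and $|\{s\in(0,L):u'(s)<0\}|\le c$, then $u'\ge0$ in $(0,L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{kup} and \eqref{klow}, $V\le C$ and $\cE(f)\asymp\sum_j|j|^{2\beta}|\hat f_j|^2$. The function $v=u'$ satisfies $\cE(v,\vp)=\int_{-L}^LVv\vp$. Taking $\vp=v$ gives (i).

Suppose that $\|v\|_{C^{0,\nu}}\le C$ for some $\nu\le\beta$. Shifting both variables by $\eta\in(0,1)$ changes $k$ by at most $C\eta^\nu k$. Let $f=v(\cdot+\eta)-v$. Subtracting the equation from its shift and testing with $f$, we get
\[
\cE(f)\le C\eta^\nu\cE(f)^{1/2}+C\|f(\cdot-\eta)-f\|_{L^2(-L,L)}\le C\eta^\nu\cE(f)^{1/2}.
\]
By \eqref{morrey}, the second differences of $v$ with step $\eta$ are $O(\eta^{\nu+\al/2})$. Thus we gain $\al/2$ in the H\"older--Zygmund scale, and finitely many iterations give (ii). For $\al\ge 3/4$ the successive exponents $3/8$, $3/4$, $9/8$ are admissible.

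For (iii), let $\vp$ be the odd periodic function equal to $\min(v,0)$ in $(0,L)$. By \eqref{odd} and \eqref{morrey},
\[
\cE(\vp)\le\cE(v,\vp)=\int_{-L}^L V\vp^2\le C\,|\{v<0\}\cap(0,L)|\,\cE(\vp).
\]
Hence $\vp=0$ if the measure is small.
\end{proof}

\subsection{The local branch}\label{sslocal}
We use the following facts, valid for all $\al\in(0,1)$. For $N\ge3$ they are Proposition~2.3, Lemma~2.5, and Proposition~3.4 of \cite{CFW}, together with the uniqueness part of the Crandall--Rabinowitz theorem \cite{CR} applied there. For $N=2$ see \cite{CFSW}, \cite[Section~5]{CFW}, and \cite[Theorem~1.3 and Section~2]{B}.
\begin{itemize}
\item The map $H:\cO\to C^{0,\beta-\al}(\R)$ is of class $C^\infty$.
\item We have $\cL_1e^{i\xi s}=\Lambda(\xi)e^{i\xi s}$ with $\Lambda$ even and $\Lambda(0)<0$. The function $\Lambda$ has exactly one positive zero $\xi_*$, and it is simple. We put $L_*=\pi/\xi_*$.
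\item The even $2L$-periodic solutions of $H(u)=H(1)$ with $(L,u(L\,\cdot))$ close to $(L_*,1)$ in $\R\times C^{1,\beta}$ are $u\equiv1$ and those on a smooth curve $\tau\mapsto(L^\tau,u^\tau(L^\tau\,\cdot))$. On this curve, $u^\tau(L^\tau s)=1-\tau\cos(\pi s)+O(\tau^2)$ in $C^{1,\beta}$, and $u^{-\tau}$ is a translate of $u^\tau$.
\end{itemize}
By Lemma~\ref{lemreg}(iii), $u^\tau$ is an unduloid for small $\tau>0$. Its necksize $1-\tau+O(\tau^2)$ is a smooth parameter for the curve.

\subsection{Jacobi fields and the main estimates}
Let $u$ be an unduloid. Parametrize its graph by arclength as $z(t)=(s(t),r(t))$, with $s(0)=0$ and $s(\ell)=L$. Write
\[
z'=(g,p)=(\cos\theta,\sin\theta),\qquad|\theta|<\pi/2 .
\]
The angle $\theta$ is odd, $2\ell$-periodic, and nonnegative in $[0,\ell]$. We now regard $k$, $b$, $d$ as functions of $(t,\bar t)$, and define
\[
B=\int_\R b\,d\bar t,\qquad q=\int_\R\bigl\{k\,(1-\cos(\theta-\bar\theta))+b\,g\bar g\bigr\}\,d\bar t .
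\]
The equation $\cL_uf=0$ is equivalent, for $\psi=gf$, to
\begin{equation}\label{jac}
PV\int_\R k\,(\psi-\bar\psi)\,d\bar t=q\psi,
\end{equation}
and we also have
\begin{equation}\label{eqg}
PV\int_\R(k-b)(g-\bar g)\,d\bar t+Bg=qg .
\end{equation}
To check this, take \eqref{eqg} as the definition of $q$. Then \eqref{jac} follows from $d\bar s=\bar g\,d\bar t$. In particular $p=gu'$ solves \eqref{jac}. Adding $p$ times that equation to $g$ times \eqref{eqg} gives the stated formula for $q$.

A \emph{Jacobi field} is a solution $\psi\in C^{1,\beta}_{loc}(\R)$ of \eqref{jac} with at most linear growth. We call it \emph{admissible} if it is even and, for some $\lambda\in\R$,
\[
\psi(t+2\ell)-\psi(t)=\lambda\,p(t)\qquad\text{for all }t .
\]
Finally we introduce the length scale $a$ of the neck, and the length scale $\vr$ at a general point:
\[
a=\frac m\kappa,\qquad\vr(t)=a+|t|,\qquad\text{where }\kappa=1\text{ if }n\ge1\text{ and }\kappa=\e^{1/(1+\al)}\text{ if }n=0 .
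\]
The next two propositions are invariant under dilations, and their constants depend only on $N$.

\begin{proposition}\label{propgeo}
There is $c_0\in(0,1/6)$ such that every unduloid with $\al\ge3/4$ satisfies the following.
\begin{itemize}
\item[(a)] $ca\le\ell\le CL$.
\item[(b)] In $[0,\ell]$ we have $r\ge c\kappa\vr$, $\ r^n\asymp\vr^n$, $\ B\le C\vr^{n-1-\al}$, and $s(t)\ge c\,\e^{1/(1+\al)}t$.
\item[(c)] Let $t_0\in[0,\ell]$, $\vr_0=\vr(t_0)$, and $I=\{t\in[0,\ell]:|t-t_0|\le\vr_0/2\}$. Then $\int_Iq\le C\vr_0^{n-\al}$, and $|\theta-\bar\theta|\le C(|t-\bar t|/\vr_0)^{\al/2}$ for $t,\bar t\in I$.
\item[(d)] $|\theta(t)|\le\pi/3$ if $|t|\le c_0a$ or $|t-\ell|\le3c_0\ell$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{propjac}
There are $\al_0\in[3/4,1)$ and an exponent $\gamma$, with $\gamma=3/2$ if $N=2$ and $\gamma\in(0,1)$ if $N\ge3$, such that for $\al>\al_0$ every admissible Jacobi field on an unduloid satisfies
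\begin{gather}
|\psi(t)|\le C|\psi(0)|\,(\vr(t)/a)^\gamma\qquad\text{for }0\le t\le(1+c_0)\ell,\label{main1}\\
|\lambda|\,(M-m)\le C|\psi(0)|\,\ell\,(\ell/a)^\gamma .\label{main2}
\end{gather}
In particular, $\psi(0)=0$ implies $\lambda=0$ and $\psi\equiv0$.
\end{proposition}

\section{The continuation argument and proof of Theorem~\ref{thm1}}\label{s3}

Fix $\al\in(\al_0,1)$. Let $X$ and $Y$ be the spaces of even $2$-periodic functions in $C^{1,\beta}(\R)$ and $C^{0,\beta-\al}(\R)$, respectively. We identify $u=L\,U(\cdot/L)$ with $(L,U)$. A normalized unduloid of necksize $m$ then solves $\Psi(L,U)=(H(1),m)$, where $\Psi$ is the smooth map
\[
\Psi:(0,\infty)\times(X\cap\cO)\to Y\times\R,\qquad\Psi(L,U)=\bigl(L^{-\al}H(U),\,LU(0)\bigr).
\]
Let $\mathcal U\subset\R\times X$ be the set of normalized unduloids.

\begin{lemma}\label{lemopen}
Near each of its points, $\mathcal U$ is a smooth curve parametrized by $m$.
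\end{lemma}

\begin{proof}
We first check that $DH(U):X\to Y$ is Fredholm of index zero when $U$ is smooth. Write
\[
k=\e(r\bar r)^{n/2}d^{-2-\al}F_\al\Bigl(\frac{d^2}{r\bar r}\Bigr),\qquad F_\al(x)=\int_{S^n}\frac{x^{1+\al/2}\,d\sigma}{(x+|\sigma-e_1|^2)^{\frac{N+\al}2}} .
\]
The functions $F_\al$ and $F_{\al+2}$ are bounded, and each equals a positive constant plus $O(x)$ as $x\to0$. This is \cite[Lemma~2.4]{CFW} for $N\ge3$ and is clear for $N=2$. Since $xF_\al'$ is a linear combination of these two functions and $F_\al$ is bounded, $|xF_\al'|\le C\min(x,1)$. Hence
\[
k(s,s+y)=|y|^{-2-\al}\{k_0(s)+k_1(s,y)\},\qquad|k_1|+|\partial_sk_1|\le C\min(|y|,1),
\]
with $k_0$ smooth and positive. Also $V$ is Lipschitz, because $|\partial_s\{b(s,s+y)\}|\le Cb$. So $DH(U)$ is a positive smooth multiple of $(-\Delta)^\beta$ plus a bounded operator $X\to C^{0,\beta}$, which is compact into $Y$. As $(-\Delta)^\beta+1:X\to Y$ is an isomorphism, the claim follows. Thus $D\Psi$ has index zero at the points of $\mathcal U$.

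Suppose that $D\Psi(L,U)(\dot L,\dot U)=(0,\dot m)$ at such a point. By Lemma~\ref{lemvar}, the corresponding variation of $u$,
\[
f=\frac{\dot L}{L}(u-su')+L\dot U(\cdot/L),
\]
solves $\cL_uf=0$. Therefore $\psi=gf$ is an admissible Jacobi field with
\begin{equation}\label{tangent}
\psi(0)=\dot m,\qquad\lambda=-2\dot L .
\end{equation}
If $\dot m=0$, Proposition~\ref{propjac} gives $\dot L=0$ and $\dot U=0$. So $D\Psi$ is invertible, and the nearby solutions form a smooth curve parametrized by $m$. By \eqref{odd} and $\cL_uu'=0$, the function $u'\ge0$ cannot vanish in $(0,L)$. Lemma~\ref{lemreg}(iii) now shows that the nearby solutions are unduloids.
\end{proof}

\begin{lemma}\label{lemproper}
Let $m_0>0$. The normalized unduloids with $m\ge m_0$ satisfy the hypotheses of Lemma~\ref{lemreg} with $Q=Q(N,\al,m_0)$. If $N\ge3$, then $Q$ is independent of $\al$, and $M\le C(N)$ for all $m$.
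\end{lemma}

\begin{proof}
The set $E_u$ contains a ball of radius $cM$ centered at $(L,0)$. This is clear if $m\ge M/2$. Otherwise $\ell\ge M/2$, we have $r\ge M/2$ in $[\ell-M/2,\ell]$, and $L-s(\ell-M/2)\ge cM$ by Proposition~\ref{propgeo}(d). Enlarge the ball until it touches $\partial E_u$. At the contact point we get $H(1)\le(cM)^{-\al}H_{B_1}$, where $H_{B_1}$ is the NMC of the unit ball. This bounds $M$.

As $\al\to1$, the quantity $\e H_E$ converges to a dimensional multiple of the mean curvature, uniformly under local $C^{2,\nu}$ bounds \cite[Lemma~9]{CV}. So $H_{B_1}/H(1)$ stays bounded if $N\ge3$.

By Proposition~\ref{propgeo}, $cm/\kappa\le L\le\ell\le CM/\kappa$. To bound $u'$, divide \eqref{eqg} by $g$ and integrate over a period. Since $q\ge0$,
\[
\frac12\int_{-\ell}^\ell\int_\R(k-b)\frac{(g-\bar g)^2}{g\bar g}\,d\bar t\,dt\le\int_{-\ell}^\ell B\,dt .
\]
Now $(\log g-\log\bar g)^2\le(g-\bar g)^2/(g\bar g)$. Hence \eqref{klow} and \eqref{morrey} bound the oscillation of $\log g$. As $g(0)=1$, this bounds $u'=p/g$.
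\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u_j\in\mathcal U$ have necksizes $m_j\to m\in(0,1]$. By Lemmas~\ref{lemproper} and~\ref{lemreg}, a subsequence converges in $(0,\infty)\times X$. The limit belongs to $\mathcal U$ if $m<1$, and is $u\equiv1$ if $m=1$. With Lemma~\ref{lemopen}, this shows that the necksize is a proper local homeomorphism $\mathcal U\to(0,1)$. All its fibers therefore have the same finite cardinality.

Consider the case $m_j\to1$. By Lemma~\ref{lemreg}(i), the functions $v_j=u_j'/\max u_j'$ have bounded energy and are equicontinuous. They are nonnegative in $(0,L_j)$, so $\int_0^{L_j}v_j\sin(\pi s/L_j)\,ds\ge c$. The ratios of the kernels $k,b$ of $u_j$ to those of the cylinder tend to $1$ uniformly. Testing $\cL_{u_j}v_j=0$ with $\sin(\pi s/L_j)$ thus gives $\Lambda(\pi/L_j)\to0$, that is, $L_j\to L_*$. Hence all normalized unduloids with $m$ close to $1$ lie on the local branch, and the cardinality is one. This proves (i) and (ii).

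Let $N\ge3$ and $m\le1/2$. Then $a=m$ and $1/2\le M-m\le\ell\le C$. The field $\psi=g\,\partial_mu_m$ satisfies \eqref{tangent} with $\dot m=1$, and $|\partial_mu_m|\,ds=|\psi|\,dt$. Proposition~\ref{propjac} gives, for every $S>0$,
\[
|\partial_mL_m|+\int_{-S}^S|\partial_mu_m|\,ds\le C_S\,m^{-\gamma}.
\]
Since $\gamma<1$, both $L_m$ and $u_m$ converge as $m\to0$. By Proposition~\ref{propgeo}, $L_m\ge c$ and
\[
cs\le u_m(s)\le m+C\e^{-1/(1+\al)}s\qquad\text{in }[0,L_m].
\]
As $\e^{-1/(1+\al)}\le C\e^{-1/2}$, we obtain (iii).

For fixed $m$, the functions $u_m$ are bounded in $C^{2,1/8}(\R)$ uniformly in $\al$. By \cite[Lemma~9]{CV}, each limit as $\al\to1$ has the mean curvature of the unit cylinder. It satisfies $u(0)=m$ and $u'(0)=0$, so (iv) follows from uniqueness for ordinary differential equations.
\end{proof}

\section{Scale invariant estimates for unduloids}\label{s4}

In this section we prove Proposition~\ref{propgeo}. Throughout, $\al\ge3/4$ and constants depend only on $N$.

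\subsection{Bounds for the potential}
For a $2\ell$-periodic Lipschitz function $\vp$, we put $\cP(\vp)=\frac12\int_{-\ell}^\ell\int_\R k(\vp-\bar\vp)^2\,d\bar t\,dt$.

\begin{lemma}\label{lemstab}
Every such $\vp$ satisfies
\begin{equation}\label{stab1}
\int_{-\ell}^\ell q\vp^2\le\cP(\vp)+\int_{-\ell}^\ell B\vp^2 .
\end{equation}
If $\vp$ is odd and vanishes near $\ell\Z$, then
\begin{equation}\label{stab2}
\int_{-\ell}^\ell q\vp^2\le\cP(\vp).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eqg} by $\vp^2/g$ and symmetrize. Then \eqref{stab1} follows from $0<k-b<k$ and Picone's inequality $(g-\bar g)(\vp^2/g-\bar\vp^2/\bar g)\le(\vp-\bar\vp)^2$. Formula \eqref{odd} holds equally in the variable $t$. It shows that $p>0$ in $(0,\ell)$. The same argument in $(0,\ell)$, with $p$ and $k^o$ in place of $g$ and $k-b$, gives \eqref{stab2}.
\end{proof}

\begin{lemma}\label{lemq}
Let $I\subset[0,\ell]$ be an interval and $R>0$. If $n\ge1$, assume that $r\asymp R$ in $I$ and $|I|\le CR$. Then $\int_Iq\ge cR^n[\theta]_I^2$. If moreover $s\le h\le|I|/8$ in $I$ for a constant $h$, then $\int_Iq\ge c\,\e R^n|I|\,h^{-1-\al}$.
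\end{lemma}

\begin{proof}
The first bound follows from $d\le|t-\bar t|$ and \eqref{klow} or \eqref{k0}. For the second, let $G=I\cap\{\theta\ge\pi/3\}$. Then $|I\setminus G|\le2\int_Ig\le2h$. Given $t\in G$, the points $\bar t\in G$ with $|t-\bar t|\le4h$ thus have measure at least $2h$. For these points, $d(t,-\bar t)\le6h$ and $\cos(\theta(t)-\theta(-\bar t))\le0$. Hence $q\ge c\,\e R^nh^{-1-\al}$ in $G$.
\end{proof}

\subsection{Proof of Proposition~\ref{propgeo}}
\emph{Step 1: $\ell\le CL$.} A disc of radius $\rho$ meets at most $2+2\rho/L$ monotone arcs of the graph, each in length at most $\min(4\rho,\ell)$. Dilate so that $\ell=1$, and suppose that $L\le1/16$. Summing over dyadic annuli, we get for every $t$
\[
\e\int_\R d^{-2-\al}\min(d,1)^2\,d\bar t\le C(1+\e/L).
\]
In $I=[1/2,1]$ we have $r-m\ge t-s\ge1/4$, and so $r\asymp M$. Apply \eqref{stab1} with $\vp=\chi(r-m)$, where the cutoff $\chi$ vanishes in $[0,1/8]$ and equals $1$ in $[1/4,\infty)$. By \eqref{kup} and Lemma~\ref{lemq},
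\[
[\theta]_I^2+\e L^{-1-\al}\le CM^{-n}\int_Iq\le C(1+\e/L).
\]
If $L$ is small, the last term is absorbed on the left, and $[\theta]_I\le C$. Since $\theta(1)=0$, inequality \eqref{morrey} gives $\theta\le\pi/3$ in an interval of length $c$. Hence $L\ge c$ in any case.

It follows that the graph has length at most $C\rho$ in every disc of radius $\rho$. Therefore, at any scale,
\begin{equation}\label{ahl}
\int_\R k\min(d/\rho,1)^2\,d\bar t\le Cr^n\rho^{-1-\al}\quad\text{for all }\rho>0,\qquad B\asymp r^n(\kappa/r)^{1+\al}.
\end{equation}
Here we used \eqref{kup}, \eqref{klow}, and \eqref{k0}. The lower bound for $B$ comes from the points with $|t-\bar t|\le r/2$.

\smallskip
\emph{Step 2: $\ell\ge ca$.} Suppose that $\ell\le a$. Then $r^n\asymp m^n$ and $B\le Cm^na^{-1-\al}$. The equation $\cL_uu'=0$ reads
\[
PV\int_\R k\sin(\theta-\bar\theta)\,d\bar t=p\int_\R b\bar g\,d\bar t .
\]
Multiply by $\theta$, integrate over a period, and symmetrize. The quantity $(\theta-\bar\theta)\sin(\theta-\bar\theta)$ is nonnegative, and it is at least $c(\theta-\bar\theta)^2$ in $(0,\ell)^2$. We obtain $[\theta]^2_{(0,\ell)}\le C\ell a^{-1-\al}\max\theta^2$. On the other hand, $0<\max\theta^2\le C\ell^\al[\theta]^2_{(0,\ell)}$ by \eqref{morrey}. This completes (a).

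\smallskip
\emph{Step 3: $r\ge c\kappa\vr$.} Let $K\ge8$, $r_0=r(t_0)$, and $J=[t_0,t_0+Kr_0/\kappa]\subset[0,\ell]$. We claim that $r$ at least doubles along $J$ if $K$ is large. If it does not, then $\int_J(1-g)\le\int_Jp\le r_0\le|J|/8$, so the interval $s(J)$ has length at least $|J|/2$.

Let $\vp$ be an odd $2L$-periodic function of $s$, with $|\vp|\le1$ and Lipschitz constant $C/|J|$. In $[0,L]$ we take it supported in the interior of $s(J)$ and equal to $1$ in the middle half of $s(J)$. Since $k\ge b$, we have $q\ge\int b(1-p\bar p)\,d\bar t\ge(1-|p|)B$. Also $\int_J(1-p)\vp^2\ge|J|/8$. Now \eqref{stab2} and \eqref{ahl} give
\[
c|J|\,r_0^n(\kappa/r_0)^{1+\al}\le\cP(\vp)\le C|J|\,r_0^n|J|^{-1-\al},
\]
that is, $K\le C$. This proves the claim.

Fix such a $K$. Define $t_0=0$ and $t_{i+1}=t_i+Kr(t_i)/\kappa$ as long as $t_i\le\ell$. By the claim, $t_{i+1}\le2Kr(t_i)/\kappa$. Hence $t\le2Kr(t)/\kappa$ in $[0,\ell]$. Since also $\kappa a\le r\le m+t$, the first three assertions of (b) follow.

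\smallskip
\emph{Step 4: conclusion.} Let $t_0$, $\vr_0$, $I$ be as in (c). Take an even periodic cutoff $\vp$ which, in $[0,\ell]$, equals $1$ in $I$ and vanishes for $|t-t_0|\ge3\vr_0/4$. Folding the graph onto its arc over $[0,L]$ does not increase distances, and $d\ge|t-\bar t|/\sqrt2$ on this monotone arc. So $|\vp-\bar\vp|\le C\min(d/\vr_0,1)$. Then \eqref{stab1} and \eqref{ahl} give $\int_Iq\le C\vr_0^{n-\al}$. Lemma~\ref{lemq} and \eqref{morrey} complete (c). Since $\theta(0)=\theta(\ell)=0$, we also get (d).

It remains to bound $s(t)$. For $t\le a$ we have $s(t)\ge ct$ by (d). If $t\ge a$ and $s(t)\le t/16$, apply Lemma~\ref{lemq} to $[t/2,t]$ with $h=s(t)$. With (c), this yields $\e\,t^{n+1}s(t)^{-1-\al}\le Ct^{n-\al}$, which is the last assertion of (b).\qed

\section{Jacobi fields as the order tends to one}\label{s5}

In this section we prove Proposition~\ref{propjac}. We first note that
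\begin{equation}\label{chord}
d(t,-\bar t)\ge d(t,\bar t)\ge c|t-\bar t|\qquad\text{for }0\le t\le(1+2c_0)\ell,\ \bar t\ge0 .
\end{equation}
If $t,\bar t\le\ell$, this follows from monotonicity. Otherwise, by Proposition~\ref{propgeo}(d) and periodicity, $g\ge1/2$ on a fixed fraction of the interval between $t$ and $\bar t$. We also have $d(t,-\bar t)\ge s(t)+s(\bar t)$. Hence the interaction with the other side of the neck satisfies
\begin{equation}\label{opp}
\int_{-\infty}^0k(t,\bar t)\,d\bar t\le C\e r^ns(t)^{-1-\al}\le Cr^nt^{-1-\al}\qquad\text{for }0<t\le(1+2c_0)\ell .
\end{equation}

\subsection{Blow-up limits}
Consider unduloids $u_j$ of orders $\al_j\to1$ and points $t_j\in[0,(1+c_0)\ell_j]$. \emph{Blowing up at $t_j$} means dilating so that $a_j+t_j=1$. This preserves Jacobi fields. We pass to subsequences freely. Then $a_j\to a_\infty\in[0,1]$, $t_j\to t_\infty=1-a_\infty$, and $\ell_j\to\ell_\infty\in(0,\infty]$ by Proposition~\ref{propgeo}(a). With $T=(1+2c_0)\ell_\infty$, we set
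\[
\Omega=(-T,T),\ \ \cD=\R\quad\text{if }a_\infty>0,\qquad\quad\Omega=(0,T),\ \ \cD=(0,\infty)\quad\text{if }a_\infty=0 .
\]
Note that $t_\infty\in\Omega$. Let $W_j=\int_{\R\setminus\cD}k_j\,d\bar t$. By Proposition~\ref{propgeo}, the symmetries, and \eqref{opp}, the following hold in $\Omega$:
\begin{itemize}
\item $\theta_j\to\theta$, $s_j\to s$, and $r_j^n\to w$ locally uniformly, where $w\in C^1(\Omega)$ is positive;
\item $q_j\,dt$ converges weakly to a nonnegative Radon measure $\mu$;
\item $B_j$ and $W_j$ are locally bounded, $W_j\to W$ weakly-$*$, and $W=0$ where $s>0$.
\end{itemize}
For each compact interval $I\subset\Omega$ we have
\begin{equation}\label{kcomp}
k_j\le C_I\e_j|t-\bar t|^{-2-\al_j}\ \text{ in }I\times\cD,\qquad k_j\ge c_I\e_j|t-\bar t|^{-2-\al_j}\ \text{ in }I\times I .
\end{equation}
The upper bound follows from \eqref{chord}. When $a_\infty>0$ it also uses $s_j(t)\ge c\min(t,a_j)$ for $t\ge0$.

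\begin{lemma}\label{lemlim}
Let $\psi_j$ be Jacobi fields on $u_j$, all even or all odd. Assume that they are locally uniformly bounded in $\Omega$ and that $\int_\R|\psi_j|(1+|t|)^{-11/4}dt\le C$. Then a subsequence converges locally uniformly in $\Omega$ to a distributional solution of
\[
-A(w\psi')'=\psi\mu\quad\text{(even case)},\qquad-A(w\psi')'=\psi(\mu-2W)\quad\text{(odd case)}.
\]
\end{lemma}

\begin{proof}
Let $R_j=\int_{\R\setminus\cD}k_j(\psi_j-\bar\psi_j)\,d\bar t$. For Lipschitz $\vp$ with compact support in $\Omega$,
\begin{equation}\label{weak}
\frac12\iint_{\cD\times\cD}k_j(\psi_j-\bar\psi_j)(\vp-\bar\vp)+\int R_j\vp=\int q_j\psi_j\vp .
\end{equation}
By \eqref{kcomp} and $2+\al_j\ge11/4$, for $t\in I$ and $\eta>0$ we have
\begin{equation}\label{tail}
\int_{\cD\cap\{|\bar t-t|>\eta\}}k_j\,(1+|\bar\psi_j|)\,d\bar t\le C_{I,\eta}\,\e_j .
\end{equation}
Since $k_j(t,-\bar t)\le k_j(t,\bar t)$ for $t,\bar t>0$, this and the bound on $W_j$ show that $R_j$ is locally bounded. Take $\vp=\chi^2\psi_j$ with a cutoff $\chi$, and use
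\begin{equation}\label{cacc}
(\psi-\bar\psi)(\chi^2\psi-\bar\chi^2\bar\psi)=(\chi\psi-\bar\chi\bar\psi)^2-\psi\bar\psi(\chi-\bar\chi)^2 .
\end{equation}
We obtain $[\psi_j]_I\le C_I$ for every compact $I\subset\Omega$. By \eqref{morrey}, a subsequence converges locally uniformly. Equicontinuity and \eqref{tail} now give $R_j=o(1)$ in the even case and $R_j=2W_j\psi_j+o(1)$ in the odd case.

It remains to find the limit of the double integral in \eqref{weak} for $\vp\in C_c^\infty(\Omega)$. By \eqref{tail} we may restrict it to $|t-\bar t|<\eta$. There we replace $k_j$ by $A\e_jw(t)|t-\bar t|^{-2-\al_j}$, and $\vp-\bar\vp$ by $\vp'(t)(t-\bar t)$. The error tends to zero as $j\to\infty$ and then $\eta\to0$. For $n\ge1$ this follows from \eqref{kas}, the equicontinuity of $\theta_j$, Cauchy--Schwarz, and $[\psi_j]_I\le C_I$. For $n=0$ we use \eqref{k0} instead of \eqref{kas}; the term $b_j/2$ contributes $O(\eta)$ because $B_j$ is locally bounded. We are left with
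\[
\frac{A\e_j}2\int_{|y|<\eta}|y|^{-\al_j}\int\psi_j(t)\,\frac{(w\vp')(t-y)-(w\vp')(t)}y\,dt\,dy .
\]
The measures $\frac{\e_j}2|y|^{-\al_j}dy$ on $(-\eta,\eta)$ converge to the Dirac mass at $0$. So the limit is $-A\int\psi\,(w\vp')'$.
\end{proof}

For a continuous solution of either limit equation, $w\psi'$ has locally bounded variation and is continuous at the zeros of $\psi$. By Gronwall's lemma, $\psi\equiv0$ in $\Omega$ if $\psi$ and $\psi'$ vanish at one point, and in particular if $\psi$ vanishes in an interval.

\begin{lemma}\label{lemharn}
If $\al$ is close enough to $1$, depending only on $N$, then every unduloid satisfies
\[
\max_{[0,\ell]}\vr^{1/2}p\le C\ell^{1/2}\max_{[(1-c_0)\ell,\ell]}p .
\]
\end{lemma}

\begin{proof}
Suppose that the ratio of the two sides tends to infinity along a sequence with $\al_j\to1$. Blow up at a maximum point $t_j$ of $\vr_j^{1/2}p_j$ in $[0,\ell_j]$. The odd Jacobi fields $P_j=p_j/p_j(t_j)$ satisfy
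\[
|p_j|\le|P_j|\le\bigl(a_j+\dist(t,2\ell_j\Z)\bigr)^{-1/2}.
\]
Lemma~\ref{lemlim} gives a limit $P$ with $P(t_\infty)=1$, so $P$ vanishes in no interval. If $\ell_\infty<\infty$, however, $P$ vanishes in $[(1-c_0)\ell_\infty,\ell_\infty]$.

Hence $\ell_\infty=\infty$. For $n\ge1$ we get $r_j(t)\le1+2\sqrt t$ in $[0,\ell_j]$, which contradicts $r_j\ge ct$. For $n=0$ we have $\sin\theta\le t^{-1/2}$, so $s>0$ and $W=0$ in $(2,\infty)$. There $P$ is nonnegative and concave, and it tends to zero at infinity. So it vanishes in $(2,\infty)$, again a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{propjac}}
For $n\ge1$ we put $\gamma=1-\nu/4$, where $\nu=\nu(N)\in(0,1)$ is fixed in Case~3 below.

Let $\|\psi\|$ be the maximum of $|\psi|/\vr^\gamma$ in $[0,(1+c_0)\ell]$. An admissible field satisfies $\psi(\ell+t)-\psi(\ell-t)=-\lambda p(\ell-t)$. Lemma~\ref{lemharn} therefore gives
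\begin{equation}\label{lam}
|\lambda|\,p\le C\|\psi\|\,\ell^\gamma(\ell/\vr)^{1/2}\ \text{ in }[0,\ell],\qquad|\lambda|(M-m)=|\lambda|\int_0^\ell p\le C\|\psi\|\,\ell^{1+\gamma}.
\end{equation}
Thus \eqref{main2} follows from \eqref{main1}, and it suffices to prove that $\|\psi\|\le C|\psi(0)|a^{-\gamma}$ for $\al$ close to~$1$.

Suppose this is false along a sequence $\al_j\to1$. Blow up at a point $t_j$ where $\|\psi_j\|$ is attained, and normalize so that $\psi_j(t_j)=1$. Then $\|\psi_j\|=1$ and $\psi_j(0)\to0$. By \eqref{lam}, the fields $\psi_j$ are locally bounded in $\Omega$, and the integral of $|\psi_j|$ over $[(2i-1)\ell_j,(2i+1)\ell_j]$ is at most $Ci\,\ell_j^{1+\gamma}$ for $i\ge1$. Since $\gamma\le3/2$ and $\ell_j\ge c$, Lemma~\ref{lemlim} applies. The limit satisfies
\[
-A(w\psi')'=\psi\mu\ \text{ in }\Omega,\qquad\psi(t_\infty)=1 .
\]
If $a_\infty=0$, we also have $|\psi|\le t^\gamma$ and $w\asymp t^n$ near $t=0$. We reach a contradiction in each of three cases.

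\smallskip
\emph{Case 1: $a_\infty>0$.} Here $\psi$ is even and $\psi(0)=0$. Hence $\psi'(0)=0$ and $\psi\equiv0$.

\smallskip
\emph{Case 2: $a_\infty=0$ and $s>0$ in $\Omega$.} Apply \eqref{stab2} to the odd $2\ell_j$-periodic extension of $\vp\in C_c^\infty(0,\ell_\infty)$. The reflected and translated copies of the support of $\vp$ stay at positive distance from it in the plane, so they contribute $O(\e_j)$. The computation in Lemma~\ref{lemlim}, with $\vp$ in place of $\psi_j$, yields
\[
\int\vp^2\,d\mu\le A\int w\,\vp'^2 .
\]
This extends to Lipschitz functions with compact support in $(0,\ell_\infty)$. If $\psi$ had two zeros $t_1<t_2$ in $(0,\ell_\infty)$, then $\psi1_{[t_1,t_2]}$ would give equality. It would therefore solve the equation, and so vanish identically. This is impossible.

Thus, after a change of sign, $\psi>0$ near $0$. There $w\psi'$ is nonincreasing, and it is positive somewhere because $\psi(0+)=0$. So $\psi'\ge ct^{-n}$ near $0$. For $n\ge1$ this contradicts the boundedness of $\psi$. For $n=0$ it contradicts $|\psi|\le t^{3/2}$.

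\smallskip
\emph{Case 3: $a_\infty=0$ and $s=0$ in some interval $(0,t_1)$.} In this interval $\theta=\pi/2$, $r_j\to t$, and $w=t^n$. Lemma~\ref{lemlim} applied to the odd fields $p_j\to1$ shows that $\mu=2W$ there. On compact subintervals we have
\[
d_j(t,-\bar t)^2=(1+o(1))\{4s_j(t)^2+(t-\bar t)^2\}.
\]
Using \eqref{kas}, \eqref{tail}, and $\int_\R(4+y^2)^{-3/2}dy=1/2$, we find
\[
W_j=\bigl(A/2+o(1)\bigr)\,t^nZ_j+o(1),\qquad Z_j:=\e_j\,s_j^{-1-\al_j}.
\]
The functions $Z_j$ are nonincreasing, and $Z_j\le Ct^{-1-\al_j}$ by Proposition~\ref{propgeo}(b). By Helly's theorem they converge to a nonincreasing function $Z$ with $0\le Z\le C_1t^{-2}$, where $C_1=C_1(N)$. Therefore
\[
\psi''+\frac nt\psi'+Z\psi=0\qquad\text{in }(0,t_1).
\]
The equation and $|\psi|\le t^\gamma$ imply $|\psi'|\le Ct^{\gamma-1}$ near $0$. The energy $e=\psi'^2+Z\psi^2$ thus satisfies $e\le Ct^{2\gamma-2}$ near $0$, and $e'\le-2n\psi'^2/t$ in the sense of measures.

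If $n=0$, then $e$ is nonincreasing and $e(0+)=0$. So $\psi=0$ in $(0,t_1)$.

If $n\ge1$, then $t^\nu e\le Ct^{\nu/2}$. Hardy's inequality gives $\int_0^\tau t^{\nu-3}\psi^2\le4\int_0^\tau t^{\nu-1}\psi'^2<\infty$. Hence, for almost every $\tau<t_1$,
\[
0\le\tau^\nu e(\tau)\le\int_0^\tau t^{\nu-1}(\nu e-2n\psi'^2)\,dt\le\bigl\{\nu(1+4C_1)-2n\bigr\}\int_0^\tau t^{\nu-1}\psi'^2\,dt .
\]
With $\nu=1/(1+4C_1)$ we again get $\psi=0$ in $(0,t_1)$. In both situations $\psi\equiv0$, which contradicts $\psi(t_\infty)=1$.\qed

\section{Solutions close to the cylinder and proof of Theorem~\ref{thm2}}\label{s6}

In this section $\al\in(0,1)$ is arbitrary and fixed, and constants depend on $N$ and $\al$. A \emph{solution} is a function $u\in\cO$ with $H(u)=H(1)$.

\begin{lemma}\label{lemgrad}
If $u$ is a solution and $\delta=\sup|u-1|$ is small, then $\sup|u'|\le C\delta$.
\end{lemma}

\begin{proof}
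After reflecting and passing to a limit of translates, we may assume that $v=u'$ satisfies $v(0)=\sup|v|$. In the equation $\cL_uv(0)=0$ the integrand is nonnegative, and $V\le C$ by \eqref{kup}. Keep only $\bar s\in[\rho,2\rho]$, where $\delta\le\rho\le1$. By \eqref{klow} we get $c\rho^{-2-\al}(\rho\,v(0)-2\delta)\le Cv(0)$. A small fixed $\rho$ gives the claim.
\end{proof}

\begin{lemma}\label{lemliou}
Let $u_j$ and $\tilde u_j$ be solutions tending to $1$ uniformly, and let $f_j$ be a constant multiple of $u_j-\tilde u_j$. Assume either that $|f_j|\le C(1+|s|)$, or that $f_j$ is odd and $|f_j|\le C(1+s^2)$. Then a subsequence converges locally uniformly to a linear combination of $\cos\xi_*s$ and $\sin\xi_*s$.
\end{lemma}

\begin{proof}
Integrating Lemma~\ref{lemvar} along the segment from $\tilde u_j$ to $u_j$ gives
\[
PV\int_\R K_j(s,\bar s)(f_j-\bar f_j)\,d\bar s=V_jf_j,
\]
where $K_j$ and $V_j$ are the averages of $u^{-n}k$ and $u^{-n}V$ along the segment. Let $K_0(s-\bar s)$ and $V_0$ be their values for the cylinder. By Lemma~\ref{lemgrad}, we have $K_j/K_0\to1$ and $V_j\to V_0$ uniformly, and $|K_j(s,\bar s)-K_j(\bar s,s)|\le o(1)|s-\bar s|K_0$.

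For bounded $s$ and large $|\bar s|$ we have
\begin{equation}\label{far}
K_j(s,\bar s)\le C|\bar s|^{-2-\al},\qquad|K_j(s,\bar s)-K_j(s,-\bar s)|\le C|\bar s|^{-3-\al}.
\end{equation}
Indeed, $K_j=O(|\bar s|^{-N-\al})$, and $K_j=2\e|\bar s|^{-2-\al}+O(|\bar s|^{-3-\al})$ if $N=2$. Under either assumption, the region $|\bar s|>S$ thus contributes $O(S^{-\al})$ to the equation, uniformly in $j$.

Test the equation with $\chi^2f_j$ for a cutoff $\chi$, and let $I$ be a large interval containing its support. The symmetric part of $K_j$ is handled by \eqref{cacc}. The antisymmetric part contributes at most $o(1)(1+[\chi f_j]_I)$, by Cauchy--Schwarz. Hence $[f_j]_{I'}\le C_{I'}$ for every bounded interval $I'$, and a subsequence converges locally uniformly to some $f$. The same bounds allow us to replace $K_j$ by $K_0$ in the weak formulation. We obtain
\[
\int_\R f\,\cL_1\vp=0
\]
for all $\vp\in C_c^\infty(\R)$, taken odd in the odd case. By \eqref{far} the integral converges absolutely, and the identity extends to Schwartz functions.

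Since $K_0^{(i)}(y)=O(|y|^{-2-\al-i})$ at infinity, $\Lambda$ is smooth in $\R\setminus\{0\}$. Its zeros $\pm\xi_*$ are simple. So every function in $C_c^\infty(\R\setminus\{0\})$ that vanishes at $\pm\xi_*$ has the form $\Lambda\hat\vp$ with $\vp$ Schwartz. It follows that $f$ is a linear combination of $\cos\xi_*s$ and $\sin\xi_*s$ plus a polynomial. Under either assumption the polynomial is affine. On affine functions $\cL_1$ is multiplication by $\Lambda(0)\ne0$, so the polynomial is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $u_j\not\equiv1$ be solutions with $\sup|u_j-1|\to0$. It suffices to prove the conclusion along a subsequence. We often omit the index $j$. Let $T=5L_*/4$. We measure the failure of reflection symmetry by
\[
\phi_x(y)=u(x+y)-u(x-y),\qquad\Delta(x)=\max_{|y|\le20T}|\phi_x(y)|,\qquad\Delta_*=\sup_{s\in\R}\ \min_{x\in[s,s+T]}\Delta(x).
\]

\emph{Step 1: growth bounds.} For $i\in\Z$ choose $x_i\in[2iT,(2i+1)T]$ with $\Delta(x_i)\le\Delta_*$, and let $T_i=2(x_{i+1}-x_i)\in[2T,6T]$. Composing two reflections gives
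\[
|u(s+T_i)-u(s)|\le2\Delta_*\qquad\text{for }|s-x_i|\le17T .
\]
Let $G=u(\cdot+T_0)-u$. Since translations commute, $|G(s\pm T_i)-G(s)|\le4\Delta_*$ for $|s-x_i|\le2T$. Every $s$ is within $2T$ of some $x_i$, so we can move $s$ into $[-6T,6T]$ in at most $C|s|$ such steps. This yields
\[
|G(s)|\le C\Delta_*(1+|s|),\qquad|u(s)-1|\le S+C\Delta_*|s|,\qquad\text{where }S:=\max_{|s|\le21T}|u-1| .
\]
Moreover, $\phi_x(y+T_0)-\phi_x(y)=G(x+y)+G(x-y-T_0)$. Summing, we find
\begin{equation}\label{quad}
|\phi_x(y)|\le\Delta(x)+C\Delta_*(1+y^2)\qquad\text{for }x\in[0,T],\ y\in\R .
\end{equation}

\emph{Step 2: $\Delta_*=0$ for large $j$.} Suppose not. Translate $u$ so that $\Delta\ge\Delta_*/2>0$ in $[0,T]$, and apply Step~1. Then $\Delta_*\le2\Delta(0)\le4S$. By Lemma~\ref{lemliou} with $\tilde u_j\equiv1$, the functions $(u_j-1)/S_j$ converge to $\cos\xi_*(s-s_0)$ for some $s_0$. Hence
\[
\phi_x(L_*/2)/S_j\to-2\sin\xi_*(x-s_0).
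\]
The limit changes sign in $[0,T]$, because $T>L_*$. So for large $j$ there is $x\in[0,T]$ with $\phi_x(L_*/2)=0$.

For this $x$, the function $\phi_x/\Delta(x)$ is odd, is a multiple of a difference of two solutions, and is bounded by $C(1+y^2)$ by \eqref{quad}. By Lemma~\ref{lemliou} it converges to $\pm\sin\xi_*y$. This limit does not vanish at $y=L_*/2$, a contradiction.

\emph{Step 3: conclusion.} By Step~2 and \eqref{quad}, applied to all translates of $u$, every closed interval of length $T$ contains a point about which $u$ is even. Since $u$ is not constant, after a translation these points form a lattice $L_j\Z$ with $0<L_j\le T$. Thus $u_j$ is even and $2L_j$-periodic.

By Lemma~\ref{lemliou}, $(u_j-1)/\sup|u_j-1|\to\pm\cos\xi_*s$. As $T<2L_*$, this forces $L_j\to L_*$. Lemmas~\ref{lemgrad} and~\ref{lemreg}(ii) give $u_j(L_j\,\cdot)\to1$ in $C^{1,\beta}$. By Subsection~\ref{sslocal}, $u_j$ is a translate of an unduloid $u^\tau$ for large $j$.
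\end{proof}

\end{document}
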